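\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sch}{{\mathfrak S}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Derivation ranges and the non-commutative\\ Fuglede theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the problem of whether the range of a derivation $X\mapsto[A,X]$ can
contain a non-zero operator $Y$ commuting with $A^*$. It can, and we find how
small the operators involved may be. The singular values of $Y$ can be
$O(n^{-1}\log n)$ but not $o(n^{-1}\log n)$, the possible regular rates of decay
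for $X$ are given by an exact series test, and all admissible Schatten exponents
of $A$, $X$, $Y$ are determined. We also describe the ideals on which
$\ker\tilde\Delta\Delta=\ker\Delta$ for every elementary operator $\Delta$, and
show that the semidiagonality exponents in two results of Shulman and Turowska
are optimal.
\end{abstract}

\section{Introduction}
An elementary operator $\Delta(X)=\sum_{k=1}^lB_kXA_k$ on $B(H)$ has the formal
adjoint $\tilde\Delta(X)=\sum_{k=1}^lB_k^*XA_k^*$. In their work on operator
synthesis and linear operator equations, Shulman and Turowska \cite{ST} proposed
the equality
\begin{equation}\label{ncf}
\ker\tilde\Delta\Delta=\ker\Delta
\end{equation}
as the form that Fuglede's theorem should take when the coefficients are not
normal (see also \cite{ST2}). They proved it when $\{A_k\}$ is $1$-semidiagonal,
and observed that the failure of spectral synthesis yields elementary operators
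for which it is false. These examples do not settle the case of a derivation,
which is the case in Fuglede's theorem itself. There (\ref{ncf}) asks whether
$$[A^*,[A,X]]=0\quad\text{implies}\quad[A,X]=0,$$
that is, whether the range of the derivation must meet the commutant of $A^*$
trivially. This question belongs to the study of derivation ranges begun in the
1970s \cite{W1,Ho,W2}, and is recorded as a well-known problem in
\cite[Section~9]{ST}. Affirmative answers are known for special classes of
operators \cite{Ho,ST,E}, while Anderson \cite{A1} showed that the norm closure
of the range may contain the identity. We know of no earlier counterexample for
the range itself.

Call $(A,X)$ an {\it exceptional pair} if $Y=[A,X]$ is non-zero and commutes
with $A^*$. We prove that exceptional pairs exist, and that the following sharp
statements hold (Theorems~\ref{mainY}, \ref{mainX} and \ref{mainS}). Here $s_n$
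denotes the $n$-th singular value.
\begin{itemize}
\item There is an exceptional pair with $s_n(Y)=O(n^{-1}\log n)$. There is none
with $s_n(Y)=o(n^{-1}\log n)$.
\item Let $w(n)\geq2$ be non-decreasing, with $w(2n)/w(n)\to1$. There is an
exceptional pair with $s_n(X)^2=O(w(n)/n)$ if and only if
$$\sum_n\frac{\log^2w(n)}{n\,w(n)}<\infty.$$
\item There is an exceptional pair with $A\in\Sch_r$, $X\in\Sch_p$,
$Y\in\Sch_q$ if and only if $1/p+1/r<1/2$ and $1/p+1/q+1/r<1$.
\end{itemize}

The material is arranged as follows. Section~2 reduces the problem to the
construction of positive commutators. After this reduction the mere existence of
exceptional pairs follows in a few lines from the Brown--Pearcy theorem
\cite{BP}. The rest of the paper does not use that theorem.

Section~3 treats arbitrary elementary operators. We prove (\ref{ncf}), together
with a formula for $\|\Delta(X)\|_2$, on the set of all $X$ with
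$\sum_n(ns_n(X))^{-2}=\infty$. Nothing is assumed about the coefficients, and no
weaker condition on the singular values suffices. The argument is modelled on
$L^2$-Liouville theorems for harmonic functions \cite{St}, with a block
tridiagonal form of the coefficients (see \cite{PPW}) in place of an exhaustion
by balls.

The logarithms in the statements above are special to derivations. They come
from an estimate for the trace of a single commutator, proved in Section~4 by
means of determinants. The closest earlier result is due to L.~G.~Brown
\cite{Br}: a commutator of finite rank has trace zero if its factors lie in
$\Sch_p$ and $\Sch_r$ with $1/p+1/r\geq1/2$. Our estimate applies to commutators
of infinite rank. It implies that $\tr[A,Z]=0$ whenever $[A,Z]\in\Sch_q$ for
some $q<1$ and $s_n(Z)=o(n^{-1}\log n)$.

In Section~5 we construct positive commutators of weighted shifts for which this
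estimate is attained up to a constant. Commutators of compact operators were
studied in \cite{PT,A2,DFWW}, strictly positive ones appear in \cite{BPW}, and
problems of Pearcy and Topping on single commutators have recently been solved
in \cite{L,LY}. For our purpose it is not enough to write $Y^2=[A,Z]$ with the
factors in given ideals, because $YAY^{-1}$ and $ZY^{-1}$ must be controlled as
well. Our construction rests on the partial sums of the exponential series. The
idea of hiding an exponentially small error in the low-order coefficients of a
companion matrix is borrowed from Tao \cite{T}.

The three main theorems are deduced in Section~6. In Section~7 we show that
$1$-semidiagonality in the theorem of Shulman and Turowska cannot be weakened to
$p$-semidiagonality for any $p>1$. We also answer their question about the
sharpness of the exponent in \cite[Proposition~8.1]{ST}.

\section{Derivation ranges and positive commutators}
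Throughout, $H$ is a separable infinite-dimensional complex Hilbert space. For
any bounded operator $T$, compact or not, $s_n(T)$ is the distance from $T$ to
the operators of rank less than $n$. We use freely the inequalities
$$s_{i+j-1}(S+T)\leq s_i(S)+s_j(T),\qquad s_{i+j-1}(ST)\leq s_i(S)s_j(T).$$
The Schatten classes are denoted by $\Sch_p$, with $\Sch_\infty$ the compact
operators. The letter $K$ stands for positive constants that may change from
line to line, and $a\asymp b$ means that $a=O(b)$ and $b=O(a)$.

Consider the system
\begin{equation}\label{sys}
AX-XB=Y,\qquad A^*Y=YB^*.
\end{equation}
An exceptional pair is a solution with $B=A$ and $Y\ne0$. Conversely, any
solution with $Y\neq0$ gives the exceptional pair
\begin{equation}\label{hat}
\hat A=\begin{pmatrix}A&0\\0&B\end{pmatrix},\quad
\hat X=\begin{pmatrix}0&X\\0&0\end{pmatrix},\quad\text{with}\quad
[\hat A,\hat X]=\begin{pmatrix}0&Y\\0&0\end{pmatrix}.
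\end{equation}

\begin{lemma}\label{red}
(i) If (\ref{sys}) holds then $YY^*=[A,XY^*]$.

(ii) Let $Y$ be injective and $YY^*=[A,Z]$. If bounded operators $B$, $X$
satisfy $BY^*=Y^*A$ and $XY^*=Z$, then (\ref{sys}) holds.
\end{lemma}
\begin{proof}
The second equation in (\ref{sys}) is equivalent to $BY^*=Y^*A$, and it implies
$(AX-XB)Y^*=[A,XY^*]$. This gives (i). It also gives (ii), because there $Y^*$
has dense range.
\end{proof}

The theorem of Brown and Pearcy \cite{BP} says that an operator on $H$ is a
commutator if and only if it is not the sum of a non-zero scalar and a compact
operator.

\begin{theorem}\label{inv}
Let $Y\in B(H)$ be invertible. The system (\ref{sys}) has a solution $A,B,X$ if
and only if $YY^*$ is not the sum of a scalar and a compact operator. In
particular, exceptional pairs exist.
\end{theorem}
\begin{proof}
If there is a solution then $YY^*$ is a commutator, by Lemma~\ref{red}(i). If
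$YY^*=[A,Z]$, take $B=Y^*A(Y^*)^{-1}$ and $X=Z(Y^*)^{-1}$ in
Lemma~\ref{red}(ii). Now apply the Brown--Pearcy theorem.
\end{proof}

\begin{cor}
A von Neumann algebra contains no exceptional pair if and only if it is finite.
\end{cor}
\begin{proof}
In a finite algebra the centre-valued trace of $YY^*=[A,XY^*]$ vanishes, so
$Y=0$. Every other von Neumann algebra has a $*$-subalgebra isomorphic to
$B(H)$.
\end{proof}

\section{Elementary operators with arbitrary coefficients}
We regard the series below as divergent when $X$ has finite rank.

\begin{theorem}\label{elem}
Let $\Delta$ be an elementary operator and let $\sum_n(ns_n(X))^{-2}=\infty$.
If $\tilde\Delta\Delta(X)\in\Sch_1$ then $\Delta(X)\in\Sch_2$ and
$$\|\Delta(X)\|_2^2=\tr(X^*\tilde\Delta\Delta(X)).$$
In particular, $\tilde\Delta\Delta(X)=0$ implies $\Delta(X)=0$.
\end{theorem}
\begin{proof}
For $X$ of finite rank this is the cyclicity of the trace, so let the rank be
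infinite. The hypothesis forces $X$ to be compact. Let $e_n$ be orthonormal
eigenvectors of $|X|$ for the eigenvalues $s_n(X)$, let $(f_j)$ be dense in $H$,
and put $b=2l+3$, where $l$ is the number of terms in $\Delta$. Let
$L_0={\mathbb C}e_1$, and let $L_j$ be spanned by $L_{j-1}$, all $A_kL_{j-1}$
and $A_k^*L_{j-1}$, the vector $f_j$, and the $e_n$ with $n\leq b^j$. By
induction $\dim L_j\leq b^{j+1}$. The projections $P_j$ onto $L_j$ increase to
$1$, and the $A_k$ are block tridiagonal with respect to them. Hence for
$j\geq2$ and $Q_j=P_{j+1}-P_{j-1}$,
$$[A_k,P_j]=Q_j[A_k,P_j]Q_j,\qquad P_{j-2}A_kQ_j=0.$$
Put $Y=\Delta(X)$ and $w_j=b^js_{b^{j-2}}(X)^2$. Since
$\|X(1-P_{j-2})\|\leq s_{b^{j-2}}(X)$, we get
$$\|XQ_j\|_2^2\leq Kw_j,\qquad\|YQ_j\|_2^2\leq Kw_j.$$
The terms $(ns_n(X))^{-2}$ with $b^{j-3}<n\leq b^{j-2}$ add up to at most
$b^4/w_j$. Therefore $\sum_j1/w_j=\infty$.

Let $\sigma_j=\|YP_j\|_2^2$ and
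$t_j=\tr(Y^*\Delta(XP_j))=\tr(\tilde\Delta(Y)^*XP_j)$. Then
$t_j\to t=\tr(\tilde\Delta(Y)^*X)$. From
$YP_j=\Delta(XP_j)+\sum_kB_kX[A_k,P_j]$ we obtain
$|\sigma_j-t_j|\leq K\|XQ_j\|_2\|YQ_j\|_2$. Thus
\begin{equation}\label{cacc}
|\sigma_j-t_j|^2\leq Kw_j(\sigma_{j+1}-\sigma_{j-1}),\qquad
|\sigma_j-t_j|\leq Kw_j.
\end{equation}

Suppose that $\sigma_j\to\infty$, and consider $j$ so large that
$|t_j|\leq\sigma_j/2$ and $\sigma_{j-1}>0$. If $\sigma_{j+1}\leq2\sigma_j$, the
first inequality gives $1/w_j\leq K(1/\sigma_{j-1}-1/\sigma_{j+1})$. For the
remaining $j$ we use $1/w_j\leq K/\sigma_j$, noting that $\sigma_j$ at least
doubles from one such index to the next. So $\sum1/w_j<\infty$, a contradiction.

Hence $Y\in\Sch_2$. Now (\ref{cacc}) gives $\sum_j|\sigma_j-t_j|^2/w_j<\infty$,
so the convergent sequence $\sigma_j-t_j$ has limit zero. Thus
$\|Y\|_2^2=t=\bar t$.
\end{proof}

\begin{theorem}\label{elemconv}
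Let $(s_n)$ be positive and non-increasing, with $\sum_n(ns_n)^{-2}<\infty$.
There are an elementary operator $\Delta$ with three terms and an operator $X$
such that $s_n(X)=O(s_n)$, $\tilde\Delta\Delta(X)=0$ and $\Delta(X)\ne0$.
\end{theorem}
\begin{proof}
For $j\geq0$ put $x_j=s_{2^j}$, so that $\sum2^{-j}x_j^{-2}<\infty$, and let
$$y_j=\Big(\sum_{i\geq j}4^{-i}x_i^{-2}\Big)^{1/2},\qquad
\xi_j=\frac1{2^{j+1}y_{j+1}}\sum_{i\leq j}2^iy_i^2.$$
Then $y_j$ decreases, $M=\sum2^jy_j^2$ is finite, and $\xi_j\leq Mx_{j+1}$. On
$\ell_2({\mathbb N})$ let $S_0e_n=e_{2n}$ and $S_1e_n=e_{2n+1}$. Let $X$, $Y$,
$G$ be the diagonal operators whose entries for $2^j\leq n<2^{j+1}$ are $\xi_j$,
$y_j$ and $2y_{j+1}/y_j$ respectively. Then $s_n(X)\leq Ms_n$. Set
$$\Delta(T)=TG-S_0TS_0^*-S_1TS_1^*.$$
The entries of $\Delta(X)$ are $2\xi_jy_{j+1}/y_j-\xi_{j-1}=y_j$, where
$\xi_{-1}=0$, so $\Delta(X)=Y$. The entries of $\tilde\Delta(Y)$ are
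$2y_{j+1}-y_{j+1}-y_{j+1}=0$.
\end{proof}

\begin{cor}
The equality (\ref{ncf}) holds on an ideal $J$ of $B(H)$ for all elementary
operators if and only if $\sum_n(ns_n(X))^{-2}=\infty$ for every $X\in J$.
\end{cor}

\section{An estimate for the trace of a commutator}
Put $\varphi(x)=\max(x^2,x^{3/4})$ for $x>0$. The point of the next theorem is
the logarithm in the denominator.

\begin{theorem}\label{trace}
Let $\|A\|\leq1$ and $C=[A,Z]$. Suppose that for some $N\in{\mathbb N}$, $z>0$
and $0<\eps\leq1$,
$$s_k(Z)\leq z\varphi(N/k),\qquad s_k(C)\leq\eps z\varphi(N/k)\qquad(k\geq1).$$
Let $C_1$ be the sum of the first $N$ terms of a Schmidt expansion of $C$. Then
$$|\tr C_1|\leq\frac{KNz}{\log(2/\eps)},$$
where $K$ is an absolute constant.
\end{theorem}

We need some standard facts about determinants \cite[Chapters~3 and~9]{Si}. The
regularized determinant $\det_2$ on $1+\Sch_2$ is invariant under similarity,
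and $\det_2(1+a)=\det(1+a)e^{-\tr a}$ for $a\in\Sch_1$. For $a,b\in\Sch_2$,
\begin{equation}\label{det2}
\begin{gathered}
{\det}_2((1+a)(1+b))={\det}_2(1+a)\,{\det}_2(1+b)\,e^{-\tr ab},\\
|{\det}_2(1+a)|\leq e^{\|a\|_2^2/2}.
\end{gathered}
\end{equation}
If $W\in1+\Sch_1$ is invertible, then all $s_k(W^{\pm1})$ are at least $1$, and
$|\det W|=\prod_ks_k(W)/\prod_ks_k(W^{-1})$. Indeed, the two products collect the
eigenvalues of $|W|$ above and below $1$. So for every $\nu\geq0$,
\begin{equation}\label{detW}
|\det W|\prod_{k\leq\nu}s_k(W^{-1})\leq\prod_{k\geq1}s_k(W).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{trace}]
By scaling $Z$ we may take $z=1$. Replace $A$ by $A+2$. This does not change
$C$, and now $\|A\|\leq3$, $\|A^{-1}\|\leq1$. Put $T=ZA\in\Sch_2$ and
$C_2=C-C_1$. Then $ATA^{-1}=T+C$, $\|C_2\|\leq\eps$ and
$\|C_2\|_2^2\leq2\eps^2N$. For $|t|\leq1/6$ let
$$S=1-tT,\qquad S'=ASA^{-1}=S-tC,\qquad G=1-tC_2.$$
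We have $\|G^{-1}\|\leq6/5$. We discard the finitely many $t$ for which $S$ is
not invertible.

{\it Step 1: a determinant identity.} The operator $S'-SG=-tC_1-t^2TC_2$ is of
trace class. Two applications of (\ref{det2}), together with
$\det_2S'=\det_2S$, give
$$\det(S'G^{-1}S^{-1})=\frac{\det_2S'}{\det_2(SG)}\,e^{\tr(S'-SG)}
=\frac{e^{-t\tr C_1}}{\det_2G}.$$
Consequently
\begin{equation}\label{st1}
-\operatorname{Re}(t\tr C_1)\leq\eps^2N+\log|\det(S'G^{-1}S^{-1})|.
\end{equation}

{\it Step 2: an upper bound for the determinant.} Write $S'G^{-1}=S-E$, where
$E=(tC_1+t^2TC_2)G^{-1}$. For $k\leq4N$,
$$s_k(E)\leq K\big(s_{\lceil k/2\rceil}(C)+\eps s_{\lceil k/2\rceil}(Z)\big)
\leq K\eps(N/k)^2.$$
For $k>4N$, since $C_1$ has rank at most $N$,
$$s_k(E)\leq Ks_{\lfloor k/4\rfloor}(Z)\,s_{\lfloor k/4\rfloor}(C)
\leq K\eps(N/k)^{3/2}.$$
Put $\eta=\sqrt\eps/4$. Comparison with an integral shows that
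$\sum_k\log(1+\theta(N/k)^a)\leq K\theta^{1/a}N$ for $\theta>0$ and
$a\in\{3/2,2\}$. Hence
$$\sum_k\log(1+s_k(E)/\eta)\leq K\eps^{1/4}N.$$

Let $\nu=\nu(t)$ be the number of eigenvalues of $|S|$ below $\eta$, that is,
the number of $k$ with $s_k(S^{-1})>1/\eta$. Write $S=u|S|$ with $u$ unitary,
and put $S_\eta=u\max(|S|,\eta)$. Then $S_\eta-S$ has finite rank, and
$$\|S_\eta^{-1}\|\leq1/\eta,\qquad\|SS_\eta^{-1}\|\leq1,\qquad
\det(S_\eta S^{-1})=\prod_{k\leq\nu}\eta s_k(S^{-1}).$$
The operator $W=S'G^{-1}S_\eta^{-1}=SS_\eta^{-1}-ES_\eta^{-1}$ is invertible,
belongs to $1+\Sch_1$, and satisfies $s_k(W)\leq1+s_k(E)/\eta$. Moreover
$S^{-1}=A^{-1}G^{-1}S_\eta^{-1}W^{-1}A$, so
$\eta s_k(S^{-1})\leq4s_k(W^{-1})$. By (\ref{detW}),
$$|\det(S'G^{-1}S^{-1})|=|\det W|\prod_{k\leq\nu}\eta s_k(S^{-1})
\leq4^\nu\prod_k(1+s_k(E)/\eta).$$
With (\ref{st1}) this gives
\begin{equation}\label{st2}
\max\{-\operatorname{Re}(t\tr C_1),0\}\leq K\eps^{1/4}N+\nu(t)\log4.
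\end{equation}

{\it Step 3: the mean value of $\nu$.} Let $Z_1$ be the sum of the first $N$
terms of a Schmidt expansion of $Z$, and $Z_2=Z-Z_1$. Since $\|Z_2\|\leq1$, the
function $R(t)=(1-tZ_2A)^{-1}$ is holomorphic near the disc $|t|\leq1/6$, and
$\|R(t)\|\leq2$ on that disc. Put
$$W_0=R(t)S=1-tR(t)Z_1A,\qquad d(t)=\det W_0.$$
Then $d$ is holomorphic near the disc and $d(0)=1$. We have
$s_k(W_0)\leq1+(N/k)^2$ for $k\leq N$ and $s_k(W_0)=1$ for $k>N$, so
$\prod_ks_k(W_0)\leq e^{\pi N}$. From $S^{-1}=W_0^{-1}R(t)$ we get
$s_k(W_0^{-1})\geq1/(2\eta)=2/\sqrt\eps$ for $k\leq\nu$. Thus (\ref{detW})
yields
$$\nu(t)\log(2/\sqrt\eps)\leq\pi N-\log|d(t)|.$$
By Jensen's inequality the mean of $\log|d|$ over the circle $|t|=1/6$ is
non-negative. Averaging (\ref{st2}) over this circle, we obtain
$$\frac{|\tr C_1|}{6\pi}\leq K\eps^{1/4}N+\frac{\pi N\log4}{\log(2/\sqrt\eps)}
\leq\frac{KN}{\log(2/\eps)}.$$
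\end{proof}

\begin{cor}\label{tracecor}
If $s_n(Z)=o(n^{-1}\log n)$ and $[A,Z]\in\Sch_q$ for some $q<1$, then
$\tr[A,Z]=0$.
\end{cor}
\begin{proof}
Assume $\|A\|\leq1$ and put $z_N=1/N+\sup_ks_k(Z)/\varphi(N/k)$. Then
$$Nz_N=1+\sup_k\,ks_k(Z)\min\{k/N,(N/k)^{1/4}\}=o(\log N).$$
For some $0<\delta\leq1$ we have
$s_k([A,Z])\leq Kk^{-1-\delta}\leq KN^{-\delta}z_N\varphi(N/k)$. Apply
Theorem~\ref{trace} with $z=z_N$ and $\eps=KN^{-\delta}$, and let $N\to\infty$.
\end{proof}

\section{Chains of matrices and commutators of weighted shifts}
The commutator of a backward and a forward shift with matrix weights $V_n$,
$U_n$ is block diagonal, with blocks $V_nU_n-U_{n-1}V_{n-1}$. So we look for
chains of matrices in which each term is obtained from the preceding one by
interchanging two factors and making a small error. The next lemma spreads the
trace of a matrix over twice the dimension in $O(m)$ such steps, with errors
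$O(2^{-m})$.

\begin{lemma}\label{chain}
There are an absolute constant $K$ and contractions $D_m$ on ${\mathbb C}^m$,
$m\geq1$, with the following property. For $m'\in\{m,2m\}$ there are
contractions
$$T_0=D_m,\quad T_1,\ \ldots,\ T_{2m},\quad
T_{2m+1}=\tfrac12D_{m'}^{\oplus2m/m'},$$
all of trace $m/100$ and acting on spaces of dimension between $m$ and $2m$, and
operators $U_i$, $V_i$, $0\leq i\leq2m$, such that
$$T_i=V_iU_i,\qquad\|T_{i+1}-U_iV_i\|\leq K2^{-m},\qquad\|U_i\|\leq1,\qquad
\|V_i\|\leq K.$$
\end{lemma}
\begin{proof}
Let $H^2$ be the Hardy space of the unit disc. For a monic polynomial $f$ of
degree $d$ with zeros in $|x|\leq1/2$, let $\K_f=H^2/fH^2$, identified with
$H^2\ominus fH^2$. Let $M_f$ be multiplication by $x$ on $\K_f$. This is a
contraction on a $d$-dimensional space, and its trace is the sum of the zeros of
$f$. On the unit circle $2^{-d}\leq|f|\leq(3/2)^d$. If $h$ is a polynomial of
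degree less than $d$ then $h/f\perp H^2$, and therefore
\begin{equation}\label{norms}
3^{-d}\|h\|_{H^2}\leq\|h\|_{\K_f}\leq\|h\|_{H^2}.
\end{equation}

For $0<\tau\leq d/100$ put $p_{d,\tau}(x)=\sum_{k=0}^d(-\tau)^kx^{d-k}/k!$.
Using $k!\geq(k/e)^k$ we find that, for $|x|\geq1/2$,
\begin{equation}\label{exp}
|x^{-d}e^{\tau/x}p_{d,\tau}(x)-1|\leq e^{d/50}\sum_{k>d}(e/50)^k\leq16^{-d}.
\end{equation}
So the zeros of $p_{d,\tau}$ lie in $|x|<1/2$, and their sum is $\tau$. Write
$p_d=p_{d,d/100}$ and define $D_m=M_{p_m}$. Let
$$f=x^mp_m,\qquad q(x)=p_{m',m'/200}(x)=2^{-m'}p_{m'}(2x),\qquad g=q^{2m/m'}.$$
Both $f$ and $g$ have degree $2m$, and for both the sum of the zeros is $m/100$.

{\it From $D_m$ to $M_f$.} Put $T_i=M_{x^ip_m}$ for $0\leq i\leq m$. For $i<m$
let $U_i:\K_{x^ip_m}\to\K_{x^{i+1}p_m}$ be multiplication by $x$, and let $V_i$
be the quotient map in the opposite direction. These are contractions,
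$V_iU_i=T_i$ and $U_iV_i=T_{i+1}$.

{\it From $M_f$ to $M_g$.} By (\ref{exp}), both $f$ and $g$ are close to
$x^{2m}e^{-m/(100x)}$ on the unit circle, and there $|f/g-1|$ and $|g/f-1|$ are
at most $4\cdot16^{-m}\leq4^{-m}$. So every unit vector in one of the spaces
$fH^2$, $gH^2$ is within $4^{-m}$ of the other space. It follows that the
projections of $H^2$ onto $\K_f$ and $\K_g$ satisfy $\|P_f-P_g\|\leq4^{-m}$.
Hence $U_m=P_g|_{\K_f}:\K_f\to\K_g$ is invertible, $\|U_m^{-1}\|\leq4/3$, and
$\|U_mM_f-M_gU_m\|\leq2\cdot4^{-m}$. Put $V_m=M_fU_m^{-1}$ and $T_{m+1}=M_g$.

{\it From $M_g$ to $T_{2m+1}$.} We claim that there is an invertible $S$ with
\begin{equation}\label{sim}
\|S\|=1,\qquad\|S^{-1}\|\leq K^m,\qquad\|SM_gS^{-1}-T_{2m+1}\|\leq2^{-m}.
\end{equation}
The substitution $h(x)\mapsto h(2x)$ on polynomials of degree less than $m'$ is
a similarity between $\frac12D_{m'}$ and $M_q$. By (\ref{norms}) its condition
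number is at most $18^{m'}$. This proves the claim when $m'=2m$.

If $m'=m$, then $M_g$ is block triangular with respect to
$\K_g=\K_q\oplus(qH^2\ominus q^2H^2)$. The first diagonal block is $M_q$. The
second is similar to $M_q$ by means of multiplication by $q$, with condition
number at most $3^m$. So $M_g$ is similar, with condition number at most $54^m$,
to
$$\begin{pmatrix}\frac12D_m&0\\F&\frac12D_m\end{pmatrix},\qquad\|F\|\leq54^m.$$
A further conjugation by $1\oplus108^{-m}$ proves the claim.

Write $S=u|S|$ with $u$ unitary. Both $M_g$ and $|S|M_g|S|^{-1}$ are
contractions, the latter by (\ref{sim}). By the three lines theorem so are the
operators
$$T_{m+1+i}=|S|^{i/m}M_g|S|^{-i/m},\qquad0\leq i<m.$$
Take $U_i=|S|^{1/m}$ for $m<i<2m$, $U_{2m}=u|S|^{1/m}$, and $V_i=T_iU_i^{-1}$
for $m<i\leq2m$. By (\ref{sim}) these have the required properties.
\end{proof}

The errors in such a chain will be made positive with the help of the following
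lemma. Its first step is a familiar device in the study of sums of commutators
(cf.\ \cite{FH}).

\begin{lemma}\label{pos}
Let $E$ be a $d\times d$ matrix with $\tr E=d$. Then $E$ is a sum of sixteen
matrices $WPW^{-1}$, where each $P$ is Hermitian, $1/32\leq P\leq1$, and
$\|W^{\pm1}\|\leq1+16\|E-1\|$.
\end{lemma}
\begin{proof}
Let $h$ be Hermitian with trace zero. Order its eigenvalues so that their
partial sums $t_k$ satisfy $|t_k|\leq\|h\|$. Then
$h=\sum_{k<d}t_k(\pi_k-\pi_{k+1})$, where the $\pi_k$ are mutually orthogonal
projections of rank one. The terms with $k$ of a given parity add up to $R+R^*$,
where $R$ is a direct sum of zeros and of blocks
$\frac{t_k}2\left(\begin{smallmatrix}1&1\\-1&-1\end{smallmatrix}\right)$. Here
$R^2=0$ and $\|R\|\leq\|h\|$.

Applying this to the real and imaginary parts of $E-1$, we write $E$ as a sum of
eight matrices $\frac18+R$ with $R^2=0$ and $\|R\|\leq\|E-1\|$. Let $Q$ be the
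projection onto the range of $R$, and let $W=1-16R$. Then $W^{-1}=1+16R$ and
$WQW^{-1}=Q+16R$, so
$$\tfrac18+R=W\big(\tfrac1{32}+\tfrac1{16}Q\big)W^{-1}
+\big(\tfrac1{32}+\tfrac1{16}(1-Q)\big).$$
\end{proof}

\begin{proposition}\label{shift}
Let $1\leq m_0\leq m_1\leq\ldots$ be real numbers with $m_{j+1}/m_j\to1$, and
let $c_j>0$. Put $z_j=\sum_{i\leq j}2^{i-j}m_ic_i$, and suppose that
$z_j=O(2^{m_j}c_j)$. Then there are a partition of ${\mathbb N}$ into
consecutive non-empty intervals $I_0,I_1,\ldots$ of lengths $O(m_j)$, Hilbert
spaces $H_n$, and operators $U_n:H_n\to H_{n+1}$, $V_n:H_{n+1}\to H_n$ with the
following properties. The operators $C_1=V_1U_1$ and
$C_n=V_nU_n-U_{n-1}V_{n-1}$, $n>1$, are Hermitian, and for $n\in I_j$
$$\dim H_n\leq2^{j+1},\qquad\|U_n\|\leq K,\qquad\|V_n\|\leq Kz_j,\qquad
K^{-1}c_j\leq C_n\leq Kc_j,$$
where $K$ does not depend on $n$ or $j$.
\end{proposition}
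\begin{proof}
Raising finitely many terms, we may assume $m_{j+1}\leq2m_j$ for all $j$. Then
replace $m_j$ by $\min(2^j,2^{\lceil\log_2m_j\rceil})$. This changes $m_j$ and
$z_j$ by bounded factors and does not decrease $m_j$ for large $j$. So we still
have $z_j=O(2^{m_j}c_j)$, and now $m_j$ divides $2^j$ and
$m_{j+1}\in\{m_j,2m_j\}$.

Let $L_j=2m_j+1$. Apply Lemma~\ref{chain} with $m=m_j$, $m'=m_{j+1}$, and denote
by $T_{j,i}$, $U_{j,i}$, $V_{j,i}$ the direct sums of $2^j/m_j$ copies of the
resulting operators. Then $T_{j,i}$ has trace $2^j/100$, acts on a space of
dimension between $2^j$ and $2^{j+1}$, and $T_{j,L_j}=\frac12T_{j+1,0}$. Define
$$t_{0,0}=0,\qquad t_{j,i}=t_{j,0}+ic_j\quad(0\leq i\leq L_j),\qquad
t_{j+1,0}=\tfrac12t_{j,L_j}.$$
Then $t_{j,i}\leq3z_j$ and $t_{j,L_j}T_{j,L_j}=t_{j+1,0}T_{j+1,0}$. We may
therefore identify the index $(j,L_j)$ with $(j+1,0)$.

Enumerate the pairs $(j,i)$, $1\leq i\leq L_j$, lexicographically by
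$n=1,2,\ldots$. Let $H_n$ be the space of $T_{j,i}$, and put $U_n=U_{j,i}$,
$V_n=t_{j,i}V_{j,i}$, using the index $(j+1,0)$ when $i=L_j$. For this sequence
$$C_n=c_jT_{j,i}+t_{j,i-1}\big(T_{j,i}-U_{j,i-1}V_{j,i-1}\big),$$
including the case $n=1$, because $t_{0,0}=0$. The second summand has trace zero
and norm $O(z_j2^{-m_j})=O(c_j)$. So $\|C_n\|=O(c_j)$, and $\tr C_n/\dim H_n$
lies between $c_j/200$ and $c_j/100$. By Lemma~\ref{pos},
$C_n=F_1+\dots+F_{16}$, where $F_k=W_kP_kW_k^{-1}$,
$K^{-1}c_j\leq P_k\leq Kc_j$ and $\|W_k^{\pm1}\|\leq K$.

Replace $H_n$ by sixteen consecutive copies of itself. Attach $U_{n-1}$,
$V_{n-1}$ to the first copy and $U_n$, $V_n$ to the last. Join the $k$-th copy
to the next one, $1\leq k\leq15$, by the operators
$$U=1,\qquad V=V_nU_n-F_{k+1}-\dots-F_{16}.$$
Here $\|V\|=O(z_j)$. In the new sequence the difference of products on the
$k$-th copy equals $F_k$. Finally, change coordinates in that copy by $W_k$.
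This turns $F_k$ into $P_k$ and changes the norms of the adjacent weights by
bounded factors. The interval $I_j$ consists of the $16L_j$ indices that come
from the pairs $(j,i)$.
\end{proof}

Given the data of the proposition and numbers $a_n>0$, put
$$A_n=a_nU_n,\quad Z_n=-a_n^{-1}V_n,\quad Y_n=C_n^{1/2},\quad
B_n=Y_{n+1}A_nY_n^{-1},\quad X_n=Z_nY_{n+1}^{-1}.$$
Write $y_j=\sqrt{c_j}$. If $n\in I_j$ and $n+1\in I_{j'}$, then
\begin{equation}\label{blocks}
\begin{gathered}
\|A_n\|\leq Ka_n,\qquad\|Z_n\|\leq Kz_j/a_n,\qquad\|Y_n\|\leq Ky_j,\\
\|B_n\|\leq Ka_ny_{j'}/y_j,\qquad\|X_n\|\leq Kz_j/(a_ny_{j'}).
\end{gathered}
\end{equation}
On $H=\bigoplus H_n$ let $A$, $B$ be the forward shifts, $Z$, $X$ the backward
shifts, and $Y$ the block diagonal operator with these blocks, whenever the
blocks are bounded. Then $Y$ is positive and injective, and
$$[A,Z]=Y^2,\qquad BY=YA,\qquad XY=Z.$$
By Lemma~\ref{red}(ii), {\it if all five operators are bounded then they solve
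(\ref{sys})}.

The spaces $H_n$ with $n\in I_0\cup\dots\cup I_{j-1}$ have total dimension
$O(m_j2^j)$. So if $T$ is one of the five operators, and its blocks with
$n\in I_i$ have norm at most $b_i$, then
\begin{equation}\label{count}
s_k(T)\leq\sup_{i\geq j}b_i\qquad\text{for }k>Km_j2^j.
\end{equation}

\begin{example}\label{power}\rm
Let $\gamma>1/2$ and $0\leq\alpha\leq1$. Take $m_j=2\gamma(j+1)$,
$c_j=2^{-2\gamma j}$, and $a_n=2^{-\alpha j}$ for $n\in I_j$. Then
$z_j\asymp2^{-j}$, and Proposition~\ref{shift} applies. With
$\omega_n=n^{-1}\log(n+1)$, the estimates (\ref{blocks}) and (\ref{count}) give
$$s_n(A)+s_n(B)=O(\omega_n^\alpha),\qquad s_n(Z)=O(\omega_n^{1-\alpha}),\qquad
s_n(Y)=O(\omega_n^\gamma).$$
If in addition $\beta=1-\alpha-\gamma\geq0$, then $X$ is bounded,
$s_n(X)=O(\omega_n^\beta)$, and (\ref{sys}) holds.
\end{example}

Taking $\alpha=0$ and $\gamma$ large, we see that $o$ cannot be replaced by $O$
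in Corollary~\ref{tracecor}, however small $q>0$ is.

\section{The non-commutative Fuglede theorem for derivations}
\begin{theorem}\label{mainY}
There are bounded operators $A$, $X$ such that $Y=[A,X]$ is non-zero, commutes
with $A^*$, and satisfies $s_n(Y)=O(n^{-1}\log n)$. On the other hand, if
$Y=[A,X]$ commutes with $A^*$ and $s_n(Y)=o(n^{-1}\log n)$, then $Y=0$.
\end{theorem}
\begin{proof}
For the first assertion take $\alpha=0$, $\gamma=1$ in Example~\ref{power} and
use (\ref{hat}). For the second, put $Z=XY^*$. Then $s_n(Z)=o(n^{-1}\log n)$,
and $[A,Z]=YY^*\in\Sch_{2/3}$ by Lemma~\ref{red}(i). Corollary~\ref{tracecor}
gives $\tr YY^*=0$.
\end{proof}

\begin{theorem}\label{mainX}
Let $w(n)\geq2$ be non-decreasing, with $w(2n)/w(n)\to1$. There is an
exceptional pair $(A,X)$ with $s_n(X)^2=O(w(n)/n)$ if and only if
\begin{equation}\label{test}
\sum_n\frac{\log^2w(n)}{n\,w(n)}<\infty.
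\end{equation}
\end{theorem}
\begin{proof}
Put $w_j=w(2^j)$. Then (\ref{test}) is equivalent to
$\sum_jw_j^{-1}\log^2w_j<\infty$.

Suppose that this series converges. Take $m_j=\log_2w_j$, $c_j=2^{-j}m_j/w_j$
and $a_n=1$. Then $\sum2^jm_jc_j<\infty$, so $z_j\asymp2^{-j}=O(2^{m_j}c_j)$,
and Proposition~\ref{shift} applies. By (\ref{blocks}) all five operators are
bounded, and $\|X_n\|^2\leq Kw_j/(m_j2^j)$ for $n\in I_j$. This bound is
eventually decreasing in $j$. For large $k$ choose the greatest $j$ allowed in
(\ref{count}). Then $k\asymp m_j2^j$ and $k\geq2^j$, so
$s_k(X)^2\leq Kw(k)/k$. It remains to use (\ref{hat}).

Conversely, let $(A,X)$ be such a pair, with $\|A\|\leq1$, and let $Y=[A,X]$.
For $j\geq0$ put
$$v_j=2^js_{2^j}(Y)^2,\qquad u_j=\sum_{i\geq0}2^{-|i-j|/4}v_i,\qquad
\sigma_j=\sum_{i\leq j}u_i.$$
Since $s_{2n}(Y)\leq2s_n(X)$, we have $v_i=O(w_i)$. Also
$w_i\leq K2^{|i-j|/8}w_j$ for all $i,j$. Hence $u_j=O(w_j)$, and after
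multiplying $X$ by a constant we may assume $0<u_j\leq w_j$.

Let $N=2^j$. Comparing $k$ with the greatest power of two not exceeding it, we
get for all $k$
$$s_k(Y)^2\leq K\frac{u_j}N\varphi(N/k),\qquad
s_k(X)^2\leq K\frac{w_j}N\varphi(N/k).$$
So Theorem~\ref{trace} applies to $Z=XY^*$ and $C=YY^*$, with
$z=K\sqrt{u_jw_j}/N$ and $\eps=\sqrt{u_j/w_j}$. It gives
$$\sum_{i\leq j}v_i\leq2\sum_{k\leq N}s_k(Y)^2\leq
\frac{K\sqrt{u_jw_j}}{\log(2w_j/u_j)}.$$
From the definitions, $\sigma_j\leq K(u_j+\sum_{i\leq j}v_i)$. Since
$\log(2x)\leq K\sqrt x$ for $x\geq1$, we conclude that
$$\sigma_j\leq\frac{K\sqrt{u_jw_j}}{\log(2w_j/u_j)}.$$

If $u_j\leq w_j^{1/2}$, this yields $w_j^{-1}\log^2w_j\leq Ku_j\sigma_j^{-2}$.
If $u_j>w_j^{1/2}$, it yields
$Ku_j\sigma_j^{-3/2}\geq u_j^{1/4}w_j^{-3/4}\geq w_j^{-5/8}$. As
$\sigma_j\geq u_0>0$, in both cases
$$w_j^{-1}\log^2w_j\leq Ku_j\sigma_j^{-3/2}.$$
Finally,
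$\sum_{j\geq1}u_j\sigma_j^{-3/2}\leq\int_{\sigma_0}^\infty x^{-3/2}dx<\infty$.
\end{proof}

\begin{theorem}\label{mainS}
Let $1\leq p,q,r\leq\infty$. There is an exceptional pair with $A\in\Sch_r$,
$X\in\Sch_p$ and $[A,X]\in\Sch_q$ if and only if
$$\frac1p+\frac1r<\frac12\qquad\text{and}\qquad\frac1p+\frac1q+\frac1r<1.$$
The same is true if $\Sch_\infty$ is replaced by $B(H)$. In particular,
(\ref{ncf}) holds on $\Sch_p$ for all derivations if and only if $p\leq2$.
\end{theorem}
\begin{proof}
If both inequalities hold, choose $\alpha>1/r$, $\beta>1/p$ and
$\gamma>\max(1/q,1/2)$ with $\alpha+\beta+\gamma=1$, and use
Example~\ref{power} and (\ref{hat}).

Suppose that one of them fails and that $Y=[A,X]$ commutes with $A^*$. If the
first fails then $Y\in\Sch_2$. In either case H\"older's inequality shows that
$AZ$ and $ZA$, where $Z=XY^*$, are both of trace class. They have the same
non-zero eigenvalues, so by Lidskii's theorem $\tr YY^*=\tr[A,Z]=0$.
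\end{proof}

\begin{remark}\rm
Derivations behave strictly better than general elementary operators. The
example in Theorem~\ref{elemconv} with $s_n=1$ has $s_n(\Delta(X))=O(1/n)$,
which Theorem~\ref{mainY} excludes for derivations. Likewise, consider the ideal
of all $X$ with
$$s_n(X)=O\big(n^{-1/2}(\log n)^{1/2}(\log\log n)^\kappa\big).$$
On it (\ref{ncf}) holds for all elementary operators if and only if
$\kappa\leq1/2$, and for all derivations if and only if $\kappa\leq3/2$.
\end{remark}

\section{Applications related to semidiagonality}
Following \cite{ST}, a finite family $\{A_k\}$ is called {\it $p$-semidiagonal}
if there are projections $P_n$ of finite rank, tending strongly to $1$, with
$\sup_{n,k}\|[A_k,P_n]\|_p<\infty$. By \cite[Theorem~9.1]{ST}, (\ref{ncf}) holds
on $B(H)$ when the family of right coefficients of $\Delta$ is
$1$-semidiagonal. The exponent cannot be increased, even for generalized
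derivations.

\begin{theorem}
For every $p>1$ there is an operator $\Delta(T)=TA'-B'T$ such that $A'$ is
$p$-semidiagonal and $\ker\tilde\Delta\Delta\ne\ker\Delta$.
\end{theorem}
\begin{proof}
Fix $\theta$ with $1/p<\theta<1$, and integers $0=j_0<j_1<\dots$ with
$j_{k+1}/j_k\to\infty$. Put $\Phi_k=2^{\theta j_k}$, $m_j=j+1$, and
$$y_j=2^{-j}\Phi_k,\qquad c_j=y_j^2\qquad(j_k\leq j<j_{k+1}).$$
For such $j$,
$$2^jz_j\leq\sum_{l\leq k}\Phi_l^2\sum_{i\geq j_l}(i+1)2^{-i}
\leq K\Phi_k\sum_l(j_l+1)2^{-(1-\theta)j_l}\leq K\Phi_k.$$
Thus $z_j=O(y_j)$. Since $2^{-j}\leq y_j\leq1$, Proposition~\ref{shift} applies.

For $k\geq1$ let $n_k$ be the last element of $I_{j_k-1}$, and put
$a_{n_k}=\Phi_{k-1}/\Phi_k$. Put $a_n=1$ for all other $n$. In the notation of
(\ref{blocks}) we then have $a_n\leq1$ and $a_ny_{j'}\asymp y_j$ for every $n$.
So all five operators are bounded and solve (\ref{sys}). If $P_k$ is the
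projection onto $H_1\oplus\dots\oplus H_{n_k}$, then
$$\|[A,P_k]\|_p=\|A_{n_k}\|_p\leq K2^{j_k/p-\theta(j_k-j_{k-1})}\to0.$$
Take $A'=A^*$ and $B'=B^*$. Then $\Delta(X^*)=Y\neq0$, while
$\tilde\Delta(Y)=YA-BY=0$.
\end{proof}

Proposition~8.1 of \cite{ST} states that a trace class operator
$\sum_k[A_k,X_k]$ with $X_k\in\Sch_p$ has trace zero if $\{A_k\}$ is
$p/(p-1)$-semidiagonal. Its authors show that the exponent is sharp for $p=2$
and ask about the other values of $p$. Every operator in $\Sch_r$ is
$r$-semidiagonal, so the following corollary shows that the exponent is always
sharp, already for one commutator. Earlier examples with non-zero trace go back
to Anderson \cite{A2}; see also \cite{Br}.

\begin{cor}
Let $1<p,r\leq\infty$ with $1/p+1/r<1$, and let $q>0$. There are $A\in\Sch_r$
and $Z\in\Sch_p$ such that $[A,Z]$ is positive, injective and belongs to
$\Sch_q$.
\end{cor}
\begin{proof}
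In Example~\ref{power} take $1/r<\alpha<1-1/p$ and $2\gamma>\max(1,1/q)$.
\end{proof}

\end{document}
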